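\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TVD}{\mathsf{TVD}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
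\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tx}{\widetilde{\mathbf{x}}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}

\title{Lifting Linear Sketches by Guessing Fractional Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the lifting theorem of Gribelyuk, Lin, Woodruff, Yu, and Zhou (2025). The theorem converts an integer linear sketch that works under discrete Gaussian noise into a real linear sketch of comparable dimension that works under continuous Gaussian noise. Our starting point is an exact identity: the integer sketch of a rounded vector is determined by a few real measurements together with the fractional parts of the remaining coordinates, in a suitable basis. Under wide Gaussian noise these fractional parts are almost uniform, so the decoder can guess them. The proof uses one pigeonhole argument and two short Gaussian estimates. It needs no smoothing parameter, Poisson summation, or other result from lattice theory. It also reduces the number of real measurements from $4r$ to $3r$, where $r$ is the dimension of the integer sketch, and removes the upper bound on the covariance.
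\end{abstract}

\section{Introduction}
In the \emph{streaming model}, a vector $\bx\in\ZZ^n$ arrives as a long sequence of additive updates, and an algorithm with little memory must report some property of it. The standard tool is a \emph{linear sketch}: the algorithm chooses a matrix $\bA$ with $r\ll n$ rows, keeps $\bA\bx$ up to date, and finally outputs some function $g(\bA\bx)$~\cite{AMS99}. On streams with deletions, sketches are in several precise senses as powerful as general algorithms~\cite{LNW14,JLY26}, which makes lower bounds on $r$ especially valuable.

Many sharp bounds on $r$ were first proved for real inputs with Gaussian noise, including those for sparse recovery~\cite{PW11}, matrix norms~\cite{LW16}, and frequency moments~\cite{GW18}. Such bounds do not automatically hold for integer inputs, since one linear form with huge coefficients determines a bounded integer vector. Gribelyuk, Lin, Woodruff, Yu, and Zhou~\cite{GLW25} closed this gap with a \emph{lifting theorem} for sketches with polynomially bounded integer entries. They used it to carry the bounds above over to integer inputs. Yang~\cite{Yan26} has since combined it with the linearization theorem of~\cite{JLY26} to obtain nearly quadratic space lower bounds for Schatten norms.

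The proof in~\cite{GLW25} computes the approximate distribution of $\bA\bx$ for a discrete Gaussian $\bx$. To do so it imports a theorem on linear images of discrete Gaussians~\cite{AGHS13,AR16}. That theorem rests on the smoothing parameter of Micciancio and Regev~\cite{MR07}, and hence on Fourier analysis over the dual lattice. The more modular treatment of such images in~\cite{GMPW20} also relies on smoothing. The recent account of lifting in~\cite[Section~5.4]{WZ26} describes the same lattice-based route, and we know of no other. This suggests the question:
\begin{quote}
{\it Can the lifting theorem be proved from first principles, without ever computing the distribution of the integer sketch?}
\end{quote}

\subsection{Our Contributions}
We show that it can.

\begin{theorem}[Informal, see Theorem~\ref{thm:lifting}]
Let $X$ be a discrete Gaussian and $Z$ a continuous Gaussian with the same covariance parameter, whose eigenvalues exceed a sufficiently large polynomial in $n$. Let $Y$ be any independent random integer vector, let $\delta\ge 1/\poly(n)$, and let $f$ be $\frac{\delta}{3}$-smooth. If a sketch with $r$ rows and polynomially bounded integer entries computes $f(X+Y)$ with error probability at most $\frac{\delta}{3}$, then a real sketch with at most $3r$ rows computes $f(Z+Y)$ with error probability at most $\delta$.
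\end{theorem}

The lifting theorem appears in~\cite{GLW25} in two forms. The one in their introduction assumes that $\bA$ has bounded integer entries. Their Theorem~3.4 assumes instead that the kernel of $\bA$ is spanned by integer vectors shorter than the width of the noise by a logarithmic factor. Theorem~\ref{thm:lifting} covers both, with the same logarithmic factor. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[htb]
\centering
\small
\begin{tabular}{p{0.21\textwidth}|p{0.37\textwidth}|p{0.32\textwidth}}
 & Proof in~\cite{GLW25} & Our proof\\\hline
Short kernel vectors & iterated birthday argument, then Siegel's lemma & one count (Lemma~\ref{lem:pre})\\
Simulating the sketch & image theorem of~\cite{AR16}, then density estimates on the cells of $\bA\ZZ^n$ & an identity and a hybrid argument (Lemma~\ref{lem:sim})\\
Underlying analysis & smoothing parameter, Poisson summation & $e^a\ge1+a$ and coin tossing (Lemmas~\ref{lem:round} and~\ref{lem:wrap})\\
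Real measurements & $4r$ & $3r$\\
Covariance & bounded above and below & bounded below
\end{tabular}
\caption{The two proofs of the lifting theorem.}
\label{tab:compare}
\end{table}

One point of interpretation should be stated at the outset. Smoothness in~\cite{GLW25} bounds the probability that $f$ differs on the discrete and the continuous input, but the joint law of the two inputs is left unspecified. Like the original proof, ours applies this bound to a pair of inputs whose sketches have been matched; Definition~\ref{def:smooth} makes that explicit. Section~\ref{sec:variants} shows that the conclusion still holds if the bound is granted only for independent inputs, or only for the coupling implicit in the original proof.

The proof of Theorem~\ref{thm:lifting} is contained in Sections~\ref{sec:prelim} and~\ref{sec:lifting}. We do not revisit the problem-specific lower bounds or the adaptive attack of~\cite{GLW25}.

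\subsection{Technical Overview}
Rounding a wide continuous Gaussian gives nearly a discrete Gaussian. So it is enough to produce, from a few real measurements of $\bx$, a sample distributed almost like $\bA\rnd{\bx}$. The apparent obstacle is that $\rnd{\bx}$ depends nonlinearly on all $n$ coordinates.

\paragraph{Fractional parts.}
Take linearly independent integer vectors $\bv_1,\ldots,\bv_k$ in $\ker\bA$, and write $\bx=\bx_\perp+\sum_i t_i\bv_i$ with $\bx_\perp$ orthogonal to all of them. Adding $\bv_i$ to $\bx$ does not change $\bA\rnd{\bx}$. Hence $\bA\rnd{\bx}$ depends only on $\bx_\perp$ and the fractional parts of the $t_i$. Our real sketch stores $\bx_\perp$, which takes $n-k$ measurements, and our decoder substitutes uniform random numbers for the fractional parts.

\paragraph{One direction at a time.}
If everything except $t_i$ is fixed, then $t_i$ is a one-dimensional Gaussian. Its variance is large when $\bv_i$ is short, so its fractional part is almost uniform. We can therefore make the $k$ substitutions one after another. The angles between the $\bv_i$ play no role, and the $\bv_i$ need not generate all integer vectors in the kernel.

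\paragraph{Pre-processing in one step.}
To find the $\bv_i$, we take the largest subset of a small integer box on which $\bA$ is constant. This set is too large to lie in an affine subspace of dimension below $n-3r$, so its differences supply all the vectors at once.

\paragraph{Origins of the ingredients.}
The idea of keeping the short kernel vectors and measuring their orthogonal complement is due to~\cite{GLW25}, who also compare rounded and discrete Gaussians in the spherical case. Our count combines the pigeonhole proof of Siegel's lemma with the bound on grid points in a subspace familiar from~\cite{Odl88}. That a wide Gaussian is almost uniform modulo short lattice vectors is the smoothing phenomenon of~\cite{MR07}. Our hybrid argument proves the form we need directly, using Doeblin's classical minorization trick in one dimension. Adding a uniform point of a cell before rounding is known in quantization as dithering~\cite{ZF92}. Our contribution is the decoder, together with the observation that these elementary steps suffice to analyze it.

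\section{Preliminaries}\label{sec:prelim}
Let $Q=[-\frac12,\frac12)^n$. For $\bx\in\RR^n$, let $\rnd{\bx}$ be the integer vector with $\bx-\rnd{\bx}\in Q$, so that $\rnd{\bx+\bz}=\rnd{\bx}+\bz$ for all $\bz\in\ZZ^n$. We write $\fr(t)\in[0,1)$ for the fractional part of $t$, and apply it to vectors coordinatewise. Norms are Euclidean and functions are measurable.

Let $\calL^\perp(\bA)=\ker\bA\cap\ZZ^n$. If the row span of $\bA$ has a rational basis, then $\calL^\perp(\bA)$ spans $\ker\bA$. In that case $\lambda_{\max}(\calL^\perp(\bA))$ denotes the least $\lambda\ge1$ such that $\ker\bA$ is spanned by integer vectors of length at most $\lambda$.

We write $\TVD$ for the total variation distance between the laws of two random variables. It satisfies the triangle inequality, and it cannot increase when the same function is applied to both variables. A bound that holds conditionally on each value of a third variable also holds unconditionally. Two variables at distance $\eps$ can be coupled so that they differ with probability $\eps$.

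\subsection{Continuous and Discrete Gaussians}
Throughout, $\bSigma=\bS^\top\bS\succeq\sigma^2I_n$ with $\sigma>0$; one may take $\sigma$ to be the least singular value $\sigma_n(\bS)$. Let $Z\sim\calN(0,\bSigma)$, with density $p(\bx)\propto\exp(-\frac12\bx^\top\bSigma^{-1}\bx)$. Let $X\sim\calD(0,\bSigma)$ be the \emph{discrete Gaussian}, which takes the value $\bz\in\ZZ^n$ with probability $p(\bz)/N$, where $N=\sum_{\bz\in\ZZ^n}p(\bz)$. For a distribution $\calI$ on $\ZZ^n$, the distributions $\calD(0,\bSigma)+\calI$ and $\calN(0,\bSigma)+\calI$ are obtained by adding an independent shift $Y\sim\calI$.

We first compare $X$ with $Z$.

\begin{lemma}[Rounding]\label{lem:round}
If $W$ is uniform on $Q$ and independent of $X$, then $\TVD(X+W,Z)\le n/\sigma$. In particular, $\TVD(X,\rnd{Z})\le n/\sigma$.
\end{lemma}
\begin{proof}
We may assume $\sigma\ge n$. Put $\eta=n/(8\sigma^2)$. For $\|\bb\|\le\sqrt n/2$, the inequality $e^a\ge1+a$ gives
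\begin{equation}\label{eq:tangent}
p(\bx+\bb)=p(\bx)\,e^{-\bb^\top\bSigma^{-1}\bx-\frac12\bb^\top\bSigma^{-1}\bb}\ge p(\bx)\left(1-\bb^\top\bSigma^{-1}\bx-\eta\right).
\end{equation}
Integrate over $\bb\in Q$, which removes the linear term, and sum over $\bx\in\ZZ^n$. This gives $1\ge(1-\eta)N$. Now use~\eqref{eq:tangent} with $\bb=\rnd{\bx}-\bx$. The density $q$ of $X+W$ satisfies
\[
q(\bx)=\frac{p(\rnd{\bx})}{N}\ge(1-\eta)\,p(\rnd{\bx})\ge p(\bx)\left(1-\tfrac{\sqrt n}{2}\|\bSigma^{-1}\bx\|-2\eta\right).
\]
Since $\mathbb{E}\|\bSigma^{-1}Z\|\le\sqrt{\tr\bSigma^{-1}}\le\sqrt n/\sigma$, we get $\int(p-q)_+\le\frac{n}{2\sigma}+2\eta\le\frac n\sigma$. The second claim follows because $\rnd{X+W}=X$.
\end{proof}

The other estimate we need is one-dimensional.

\begin{lemma}[Fractional part of a Gaussian]\label{lem:wrap}
If $G$ is a real Gaussian with any mean and variance $s^2$, then $\fr(G)$ is within total variation distance $(2/3)^{\lfloor s^2\rfloor}$ of uniform on $[0,1)$.
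\end{lemma}
\begin{proof}
Write $G$ as a sum of $\lfloor s^2\rfloor$ independent standard Gaussians and an independent remainder. The standard Gaussian density is at least $e^{-1/8}/\sqrt{2\pi}>\frac13$ on $[-\frac12,\frac12]$. So each standard summand can be generated by tossing its own coin: with probability $\frac13$ it is uniform on this interval, and otherwise it is drawn from the leftover density. Given the coins, the summands are independent, and if any one of them is uniform then $\fr(G)$ is exactly uniform. The probability that none is uniform is $(2/3)^{\lfloor s^2\rfloor}$.
\end{proof}

\section{Lifting Framework}\label{sec:lifting}
In this section we prove the lifting theorem. We begin by finding short vectors in the kernel of an integer sketch.

\begin{lemma}[Pre-processing]\label{lem:pre}
Let $\bA\in\ZZ^{r\times n}$ have entries of absolute value at most $M$, where $M\ge n\ge2$ is an integer. Then $\ker\bA$ contains at least $n-3r$ linearly independent integer vectors of length at most $\sqrt nM$.
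\end{lemma}
\begin{proof}
On the box $\{0,\ldots,M-1\}^n$, each coordinate of $\bA\bx$ takes at most $nM(M-1)+1\le M^3$ values. Hence $\bA$ is constant on a subset $T$ of the box with $|T|\ge M^{n-3r}$. Differences of points of $T$ are integer vectors in $\ker\bA$ of length at most $\sqrt nM$. Let $k$ be the dimension of their span. Then $T$ lies in a $k$-dimensional affine subspace, on which some $k$ coordinates determine the others. Thus $|T|\le M^k$, and $k\ge n-3r$.
\end{proof}

We next define the real sketch and its decoder. Let $\bA\in\RR^{r\times n}$, and let $\bv_1,\ldots,\bv_k$ be linearly independent integer vectors in $\ker\bA$ of length at most $\lambda$, where $k=0$ is allowed. Let $\bV$ be the matrix with these columns. Let the rows of $\bA'\in\RR^{(n-k)\times n}$ be an orthonormal basis of their orthogonal complement. For $\bu\in[0,1)^k$ and $\bw\in\RR^{n-k}$, put
\[
\Phi_{\bu}(\bw)=\bA\rnd{\bA'^\top\bw+\bV\bu}.
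\]
Every $\bx\in\RR^n$ can be written uniquely as $\bx=\bA'^\top\bw+\bV\bt$, and then $\bw=\bA'\bx$. Since $\bV(\bt-\fr(\bt))$ is an integer vector in $\ker\bA$, we have the identity
\begin{equation}\label{eq:identity}
\bA\rnd{\bx}=\Phi_{\fr(\bt)}(\bA'\bx).
\end{equation}
The following lemma says that a random guess can stand in for $\fr(\bt)$.

\begin{lemma}[Simulation]\label{lem:sim}
Let $U$ be uniform on $[0,1)^k$ and independent of $Z$. For every $\by\in\ZZ^n$,
\[
\TVD\big(\Phi_U(\bA'(Z+\by)),\ \bA(X+\by)\big)\le\eps,\qquad\text{where}\quad\eps:=\frac n\sigma+n\left(\frac23\right)^{\lfloor\sigma^2/\lambda^2\rfloor}.
\]
\end{lemma}
\begin{proof}
Write $Z+\by=\bA'^\top\bw+\bV\bt$. The joint density of $(\bw,\bt)$ is proportional to $p(\bA'^\top\bw+\bV\bt-\by)$. Its logarithm is quadratic in $t_i$, with leading coefficient $-\frac12\bv_i^\top\bSigma^{-1}\bv_i$. So, given $\bw$ and $(t_j)_{j\ne i}$, the variable $t_i$ is Gaussian with variance $1/(\bv_i^\top\bSigma^{-1}\bv_i)\ge\sigma^2/\lambda^2$.

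For $0\le i\le k$, consider the hybrid
\[
H_i=\big(\bw,\ U_1,\ldots,U_i,\ \fr(t_{i+1}),\ldots,\fr(t_k)\big).
\]
Conditioning on $\bw$, $(t_j)_{j\ne i}$, and $U_1,\ldots,U_{i-1}$ fixes all entries that $H_{i-1}$ and $H_i$ share. Lemma~\ref{lem:wrap} applies to the remaining entry and gives $\TVD(H_{i-1},H_i)\le(2/3)^{\lfloor\sigma^2/\lambda^2\rfloor}$. Summing over $i$, we obtain
\[
\TVD\big(\Phi_U(\bw),\Phi_{\fr(\bt)}(\bw)\big)\le\TVD(H_k,H_0)\le n(2/3)^{\lfloor\sigma^2/\lambda^2\rfloor}.
\]
By~\eqref{eq:identity}, $\Phi_{\fr(\bt)}(\bw)=\bA(\rnd{Z}+\by)$. By Lemma~\ref{lem:round}, this is within distance $n/\sigma$ of $\bA(X+\by)$.
\end{proof}

It remains to relate the values of $f$ on integer inputs to its values on real inputs. This is the role of the smoothness hypothesis~\cite[Definition~3.3]{GLW25}, which we state with the joint law made explicit.

\begin{definition}[Smoothness]\label{def:smooth}
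A function $f$ on $\RR^n$ with finite range is \emph{$\beta$-smooth} with respect to $\calD(0,\bSigma)+\calI$ if
\begin{equation}\label{eq:smooth}
\Pr[f(\tx)\ne f(\bx)]\le\beta
\end{equation}
for inputs $\tx=X+Y$ and $\bx=Z+Y$ with a common shift $Y\sim\calI$. Here, given $Y$, the noises $X\sim\calD(0,\bSigma)$ and $Z\sim\calN(0,\bSigma)$ may be coupled in any way.
\end{definition}

For example, suppose the shift determines an intended answer $c(Y)$, as in a gap problem or a planted recovery problem. Then $f$ is smooth with $\beta=\Pr[f(\tx)\ne c(Y)]+\Pr[f(\bx)\ne c(Y)]$.

\begin{theorem}[Lifting]\label{thm:lifting}
Fix $C>0$, let $n$ be sufficiently large, and let $\delta\ge n^{-5C}$. Let $\calI$ be any distribution on $\ZZ^n$, let $\bS\in\RR^{n\times n}$, and let $f$ be $\frac\delta3$-smooth with respect to $\calD(0,\bS^\top\bS)+\calI$. Suppose that $\bA\in\RR^{r\times n}$, a function $g$, and a number $\lambda$ satisfy the following.
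\begin{enumerate}
\item One of these two conditions holds:
\begin{enumerate}
\item[(a)] $\bA$ has integer entries of absolute value at most an integer $M\ge n$, and $\lambda=\sqrt nM$;
\item[(b)] the row span of $\bA$ has a rational basis, and $\lambda=\lambda_{\max}(\calL^\perp(\bA))$.
\end{enumerate}
\item $\Pr[g(\bA\tx)\ne f(\tx)]\le\frac\delta3$ for $\tx\sim\calD(0,\bS^\top\bS)+\calI$.
\item $\sigma_n(\bS)\ge\max\{n^{5C+3},\,10C\lambda\log n\}$.
\end{enumerate}
Then there are a real matrix $\bA'$ and a deterministic function $h$ such that
\[
\Pr[h(\bA'\bx)\ne f(\bx)]\le\delta\qquad\text{for }\bx\sim\calN(0,\bS^\top\bS)+\calI.
\]
The matrix $\bA'$ has at most $3r$ rows in case~(a) and at most $r$ rows in case~(b).
\end{theorem}
\begin{proof}
Choose $k$ linearly independent integer vectors in $\ker\bA$ of length at most $\lambda$. We can take $k\ge n-3r$ in case~(a) by Lemma~\ref{lem:pre}, and $k\ge n-r$ in case~(b) by definition. Form $\bA'$ and $\Phi$ as above. With $\sigma=\sigma_n(\bS)$ and $n$ large, the third assumption gives
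\[
\eps\le n^{-5C-2}+n(2/3)^{\lfloor100C^2\log^2n\rfloor}\le2n^{-5C-2}\le\delta/3.
\]

Draw $Y\sim\calI$. Given $Y=\by$, couple the two variables in Lemma~\ref{lem:sim} so that they differ with probability at most $\eps$. Both take countably many values. Draw $(Z,U)$ from its conditional law given the first, and $X$ from its conditional law given the second. For every $\by$, both $(Z,U)$ and $X$ then have their original laws. Put $\bx=Z+Y$ and $\tx=X+Y$. The three equalities
\[
g(\Phi_U(\bA'\bx))=g(\bA\tx)=f(\tx)=f(\bx)
\]
each fail with probability at most $\delta/3$: the first by the coupling, the second by the second assumption, and the third by smoothness. Since $U$ is independent of $\bx$, there is a fixed $\bu$ for which $h=g\circ\Phi_{\bu}$ errs with probability at most $\delta$.
\end{proof}

After padding $\bA'$ with zero rows to $4r$ rows, case~(a) gives the theorem in the introduction of~\cite{GLW25}, and case~(b) gives their Theorem~3.4. Their assumption $\sigma_1(\bS)\le n^{6C}$ is not needed. Their condition $\delta\ge1/\poly(n)$ must absorb a simulation error of $n^{-C}$, so our range $\delta\ge n^{-5C}$ contains theirs.

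\section{Variants of the Smoothness Hypothesis}\label{sec:variants}
The proof of Theorem~\ref{thm:lifting} is complete. Because~\cite{GLW25} does not name the joint law in~\eqref{eq:smooth}, we now check the other natural ways to read that hypothesis.

\subsection{Independent Inputs}
Suppose~\eqref{eq:smooth} is assumed only for fully independent $\tx$ and $\bx$. Averaging over $\tx$ gives a value $c$ with $\Pr[f(\bx)\ne c]\le\beta$. So the conclusion of Theorem~\ref{thm:lifting} holds with a constant function $h$.

If instead~\eqref{eq:smooth} holds for a common shift and independent noises, then $f$ is $2\beta$-smooth in our sense. Indeed, fix the shift, let $(a_j)$ and $(b_j)$ be the laws of $f(\tx)$ and $f(\bx)$, and let $c$ maximize $a_c+b_c$. Then $\sum_ja_jb_j\le\sum_j(\frac{a_j+b_j}{2})^2\le\frac{a_c+b_c}{2}$. Under any coupling, the two values therefore differ with probability at most $(1-a_c)+(1-b_c)\le2(1-\sum_ja_jb_j)$. Now average over the shift.

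\subsection{The Cell Coupling}
The proof in~\cite{GLW25} works in case~(b) with orthonormal rows, where we may take $\bA'=\bA$. It decodes with a map $\phi:\RR^r\to\bA\ZZ^n$ that sends each lattice cell, of diameter at most $r^{3/2}$, to its base point. It then applies~\eqref{eq:smooth} to inputs coupled so that $\phi(\bA\bx)=\bA\tx$ with high probability. Our lemmas also show that such a coupling exists.

\begin{proposition}\label{prop:cell}
In case~(b), suppose $\bA$ has orthonormal rows. Let $\phi:\RR^r\to\bA\ZZ^n$ satisfy $\phi(\bw+\bA\bz)=\phi(\bw)+\bA\bz$ and $\|\phi(\bw)-\bw\|\le n^{3/2}$ for all $\bw\in\RR^r$ and $\bz\in\ZZ^n$. Then for every $\by\in\ZZ^n$,
\[
\TVD\big(\phi(\bA(Z+\by)),\ \bA(X+\by)\big)\le3\eps+n^{3/2}/\sigma.
\]
\end{proposition}

We use a standard consequence of Pinsker's inequality: for a Gaussian vector $G$ with covariance at least $\sigma^2I$ and a fixed vector $\bb$,
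\begin{equation}\label{eq:shift}
\TVD(G+\bb,G)\le\|\bb\|/(2\sigma).
\end{equation}

\begin{proof}
Subtracting $\bA\by$ from both variables, we may assume $\by=0$. By Lemma~\ref{lem:round}, $\phi(\bA Z)$ is within distance $\eps$ of $\phi(\bA X+\bA W)=\bA X+\phi(\bA W)$. Fix $W$ and write $\phi(\bA W)=\bA\bz$ with $\bz\in\ZZ^n$, so that $\|\bA\bz\|\le2n^{3/2}$. By Lemma~\ref{lem:sim} and~\eqref{eq:shift}, consecutive terms of
\[
\bA(X+\bz),\qquad\Phi_U(\bA Z+\bA\bz),\qquad\Phi_U(\bA Z),\qquad\bA X
\]
are at distance at most $\eps$, $n^{3/2}/\sigma$, and $\eps$, respectively.
\end{proof}

Under the assumptions of Theorem~\ref{thm:lifting}, this bound is at most $\delta/3$. So there are couplings with $\Pr[\phi(\bA\bx)\ne\bA\tx]\le\delta/3$. If~\eqref{eq:smooth} holds with $\beta=\delta/3$ for even one of them, the same union bound shows that $h=g\circ\phi$ errs with probability at most $\delta$. This is the original conclusion with the original decoder.

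\subsection{Small Perturbations}
The intuition given in~\cite{GLW25} is that a smooth function is stable under small changes to its input. This version also suffices once the noise is a large enough polynomial.

\begin{proposition}
Theorem~\ref{thm:lifting} remains true if smoothness is replaced by the following two conditions. First, $\sigma_n(\bS)\ge6n\lambda/\delta$. Second, with probability at least $1-\delta/3$ over $\bx=Z+Y$, we have $f(\bz)=f(\bx)$ for all $\bz\in\ZZ^n$ with $\|\bz-\bx\|\le2n\lambda$.
\end{proposition}
\begin{proof}
Let $Z,Y,U$ be independent, write $\bx=\bA'^\top\bw+\bV\bt$, and put $U'=\fr(U-\bt)$. Then $U'$ is uniform and independent of $(Z,Y)$, and $\|\bV U'\|\le n\lambda$. Let $\bz=\rnd{\bx+\bV U'}$, so that $\|\bz-\bx\|\le2n\lambda$. Since $\fr(\bt+U')=U$, identity~\eqref{eq:identity} gives $\bA\bz=\Phi_U(\bA'\bx)$. By~\eqref{eq:shift} and Lemma~\ref{lem:round}, the law of $\bz$ is within distance $\frac{n\lambda}{2\sigma}+\frac n\sigma\le\frac\delta3$ of $\calD(0,\bSigma)+\calI$. Hence $g(\bA\bz)=f(\bz)=f(\bx)$ except with probability $\delta$. Now fix $U$ as before.
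\end{proof}

Finally, it is not enough that~\eqref{eq:smooth} hold for \emph{some} unrestricted coupling, since the theorem would then be false. Take $Y=0$, $\bSigma=\sigma^2I_n$, and $\bA=(1,0,\ldots,0)$. On $\ZZ^n$, let $f$ indicate that $x_1>0$. Elsewhere, let $f$ indicate that $\|\bx\|$ exceeds the median of $\|Z\|$. The sketch computes $f(X)$ exactly, and $f(X)$ and $f(Z)$ can be coupled to differ with probability $O(1/\sigma)$. But four real measurements leave an independent $\chi^2_{n-4}$ summand of $\|Z\|^2/\sigma^2$ unobserved. Its density is $O(n^{-1/2})$, so they predict $f(Z)$ with probability only $\frac12+O(n^{-1/2})$.

\section{Application to Sketching Lower Bounds}
Most lower bounds over the reals show that no small sketch distinguishes two input distributions, which may have different covariances. Since $\bA'$ and $\Phi$ depend only on $\bA$, such bounds transfer with no smoothness hypothesis at all.

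\begin{corollary}
Let $\bA$ be as in Lemma~\ref{lem:pre}, and define $\eps$ as in Lemma~\ref{lem:sim} with $\lambda=\sqrt nM$. There is a matrix $\bA'$ with at most $3r$ orthonormal rows and the following property. For $j\in\{0,1\}$, let $\bSigma_j\succeq\sigma^2I_n$, let $\calI_j$ be a distribution on $\ZZ^n$, and let $\tx_j\sim\calD(0,\bSigma_j)+\calI_j$ and $\bx_j\sim\calN(0,\bSigma_j)+\calI_j$. Then
\[
\TVD(\bA\tx_0,\bA\tx_1)\le\TVD(\bA'\bx_0,\bA'\bx_1)+2\eps.
\]
\end{corollary}
\begin{proof}
Build $\bA'$ and $\Phi$ from the vectors of Lemma~\ref{lem:pre}. Averaging Lemma~\ref{lem:sim} over the shift shows that $\bA\tx_j$ is within distance $\eps$ of $\Phi_U(\bA'\bx_j)$. Applying $\Phi_U$ cannot increase the distance between $\bA'\bx_0$ and $\bA'\bx_1$.
\end{proof}

\end{document}
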